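\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{maincor}{\sc Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[H\"older $C^0$-stability of topological entropy]{H\"older $C^0$-stability of topological entropy for Reeb flows in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

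\begin{document}

\begin{abstract}
Alves, Dahinden, Meiwes and Pirnapasov proved that the topological entropy of Reeb flows on a closed contact $3$-manifold is lower semi-continuous for the $C^0$-distance at a $C^\infty$-generic contact form. We prove that a perturbation of $C^0$-size $\delta$ lowers the entropy by at most $C\delta^\theta$, however large its derivatives are. This holds on a $C^\infty$-open and dense set containing all non-degenerate contact forms, with constants that are locally uniform where the entropy is positive.

We also allow the contact structure to vary. A H\"older estimate still holds among uniformly non-integrable plane fields that are bounded in $C^\nu$ with $\nu>1/2$. For $\nu<1/2$, lower semi-continuity fails at every contact form of positive entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article asks how much topological entropy a three-dimensional Reeb flow can lose when its contact form is changed by a given amount in the $C^0$-distance. By the main theorem of \cite{ADMP}, at a generic contact form the loss tends to zero with the size of the perturbation. Theorem~\ref{thm:main} below bounds the loss by a power of that size. Theorem~\ref{thm:vary} extends the bound to perturbations that move the contact structure, and finds the critical H\"older regularity for such an extension. We first fix some terminology.

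\subsection{Preliminary notions}

\subsubsection*{Contact forms and their distance}
Let $(Y,\xi)$ be a closed connected co-oriented contact $3$-manifold, and let $\cR(Y,\xi)$ be the set of smooth contact forms that define $\xi$ with its co-orientation. We write $R_\alpha$ for the Reeb vector field of $\alpha$, $\phi_\alpha$ for its flow, and $h(\alpha)=h_{\rm top}(\phi_\alpha)$. The $C^0$-distance on $\cR(Y,\xi)$ is
\[
d_{C^0}(\alpha,e^f\alpha)=\max_Y|f|.
\]
It gives no control on the Reeb vector field, which depends on $df$.

\subsubsection*{The generic set}
A \emph{Birkhoff section} is a compact immersed surface that every orbit meets in both time directions, whose boundary covers a link of closed orbits, and whose interior is embedded in the complement of this link and transverse to the flow. The link is called the \emph{binding}. The section is \emph{$\partial$-strong} if it also induces a global section of the linearized flow on the normal directions to the binding; see \cite[Section 2]{CDHR}.

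Let $\cV(Y,\xi)$ be the set of forms in $\cR(Y,\xi)$ that have a $\partial$-strong Birkhoff section with non-degenerate binding orbits. It is $C^\infty$-open and dense \cite[Corollary 1.2]{CDHR}; see also \cite{CM}. Cristofaro-Gardiner and Edtmair \cite{CGE} proved that every Reeb flow on a closed $3$-manifold has a $\partial$-strong Birkhoff section. Hence $\cV(Y,\xi)$ contains every non-degenerate contact form.

\subsection{Main results}

\begin{mainthm}\label{thm:main}
Let $\alpha_*\in\cV(Y,\xi)$ have positive topological entropy. There are a $C^\infty$-neighbourhood $\cU$ of $\alpha_*$ and constants $C,\theta>0$ such that
\begin{equation}\label{eq:main}
h(\alpha)\ \geq\ h(\alpha_0)-C\,d_{C^0}(\alpha,\alpha_0)^{\theta}
\end{equation}
for all $\alpha_0\in\cU$ and all $\alpha\in\cR(Y,\xi)$.
\end{mainthm}

If $h(\alpha_0)=0$, then \eqref{eq:main} is trivial. So an estimate of this form holds at every point of $\cV(Y,\xi)$, and this implies \cite[Theorem 1]{ADMP}.

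For Riemannian metrics $g,g'$ on a closed surface, put
\[
\overline d_{C^0}(g,g')=\max_{v\neq0}\big|\log(|v|_g/|v|_{g'})\big|.
\]
This is the $C^0$-distance between the contact forms that generate the two geodesic flows. A bumpy metric has a non-degenerate contact form, so Theorem~\ref{thm:main} also sharpens \cite[Theorem 2]{ADMP}.

\begin{maincor}
For every bumpy Riemannian metric $g_0$ on a closed surface there are $C,\theta>0$ such that
$h_{\rm top}(\phi_g)\geq h_{\rm top}(\phi_{g_0})-C\,\overline d_{C^0}(g,g_0)^\theta$
for all smooth Riemannian metrics $g$.
\end{maincor}

\subsubsection*{Moving the contact structure}
Fix $\alpha_0\in\cR(Y,\xi)$ and a Riemannian metric on $Y$. For $0<\nu\leq1$ and $K\geq1$, let $\mathcal X(\nu,K)$ be the set of smooth contact forms $\alpha$ on $Y$, with arbitrary kernel, such that $\alpha(R_{\alpha_0})>0$ and the form $\beta=\alpha/\alpha(R_{\alpha_0})$ satisfies
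\[
\|\beta\|_{C^\nu}\leq K,\qquad \beta\wedge d\beta\geq K^{-1}\alpha_0\wedge d\alpha_0 .
\]
These conditions concern only the plane field $\ker\alpha$. In particular, $\mathcal X(\nu,K)$ contains $\cR(Y,\xi)$ when $K$ is large.

\begin{mainthm}\label{thm:vary}
\begin{enumerate}[\rm(a)]
\item Let $\alpha_0\in\cV(Y,\xi)$, $\nu>1/2$ and $K\geq1$. There are $C,\theta'>0$ such that
\[
h(\alpha)\geq h(\alpha_0)-C\|\alpha-\alpha_0\|_{C^0}^{\theta'}\qquad\text{for all }\alpha\in\mathcal X(\nu,K).
\]
\item For every $\alpha_0\in\cR(Y,\xi)$ there are a constant $c>1$ and diffeomorphisms $\psi_k$ of $Y$ such that the forms $\alpha_k=\psi_k^*(c\alpha_0)$ converge uniformly to $\alpha_0$. For every $\nu<1/2$ they all lie in one set $\mathcal X(\nu,K)$.
\end{enumerate}
\end{mainthm}

In (b) we have $h(\alpha_k)=h(\alpha_0)/c$. Thus the threshold $1/2$ in (a) cannot be lowered at any contact form of positive entropy.

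\subsection{Strategy of the proof}

The argument of \cite{ADMP} starts from a link of closed orbits, found by Meiwes \cite{Mei}, whose complement has so many free homotopy classes with a unique closed orbit that their growth rate is close to $h(\alpha_0)$. This growth survives perturbations up to a certain size. The size is governed by the periods of the link and by the least energy of a holomorphic cylinder asymptotic to one of its components. The construction in \cite{Mei} bounds neither quantity in terms of the error in the entropy.

We construct links for which the error is $O(\log n/n)$, the periods are $O(n^2)$, and the energy is at least a negative power of $n$. We then apply the stability theorem of \cite{ADMP}, whose holomorphic curve analysis we use without change.

To find the links we iterate short Legendrian curves and subdivide their images. Long stretches of time during which the pieces stay small are exponentially costly. This gives a bound for the number of pieces that is sharp up to a polynomial factor, and then a horseshoe with nearly full entropy whose hyperbolic charts have polynomial size. The link consists of short periodic words of this horseshoe. The slices of a holomorphic cylinder of energy $E$ solve the Reeb equation up to an error $O(E^{1/4})$, uniformly in the period. For polynomially small $E$ they cannot leave the charts, and the energy bound follows.

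Theorem~\ref{thm:vary}(a) reduces to Theorem~\ref{thm:main} by a version of Gray stability in H\"older norms. Part (b) is an explicit oscillatory construction.

\subsection{Context}

The closest earlier results are those of \cite{ADMP} and \cite{Mei}. For Hamiltonian diffeomorphisms of surfaces, lower semi-continuity of entropy in Hofer's metric is due to Alves and Meiwes \cite{AM}; see also \cite{Hut} and the recent paper \cite{AMS}. The semi-continuity theorems of \cite{ADMP,AM,Hut} give no rate.

Several of our tools come from other work. Theorem~\ref{thm:approx} is a quantitative form of \cite[Theorem 1]{Mei}. The plan of passing to a first return horseshoe and separating its orbits with Fried's pairs of pants \cite{Fri} is that of Meiwes, and horseshoes of almost full entropy go back to Katok and Mendoza \cite[Supplement]{KH}. The subdivision of curves is Yomdin's method \cite{Yom}, in the form developed by Burguet, who introduced bounded curves and geometric times; see \cite{Bur}. That long non-hyperbolic excursions are exponentially rare is the theme of strong positive recurrence \cite{BCS,BLY}; we prove directly the finite-time statement that we need. Energy bounds near a fixed hyperbolic set are known as crossing energy theorems; see \cite{CGGM}.

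Colin \cite{Col} proved that $C^0$-close contact structures on a closed $3$-manifold are isotopic. Theorem~\ref{thm:vary}(b) shows that the conformal factor of the isotopy cannot in general be taken close to $1$. The proof of Theorem~\ref{thm:vary}(a) borrows the commutator argument of Constantin, E and Titi \cite{CET}.

\subsection{Future directions}

Our results fall short of the following statement.

\begin{conj}
The conclusion of Theorem~\ref{thm:main} holds for every $\alpha_*\in\cR(Y,\xi)$ with positive topological entropy.
\end{conj}

The construction of the links needs no genericity. The assumption $\alpha_*\in\cV(Y,\xi)$ serves only to supply the hypertightness required in \cite{ADMP}. We also do not determine the best exponent in \eqref{eq:main}; rescaling $\alpha_0$ shows that it is at most $1$. Theorem~\ref{thm:vary} leaves undecided the case $\nu=1/2$, and whether the lower bound on $\beta\wedge d\beta$ is needed in (a).

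\subsection*{Plan of the paper}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:main} states the approximation result and deduces Theorem~\ref{thm:main}. The approximation result is proved in Section~\ref{sec:approx}, and Theorem~\ref{thm:vary} in Section~\ref{sec:vary}.

\section{Preliminaries}\label{sec:prelim}

We embed $Y$ in a Euclidean space and use the induced metric.

\subsection{Topological entropy}

The function $h$ is continuous in the $C^\infty$-topology. Upper semi-continuity is due to Yomdin and Newhouse \cite{Yom,New}. Lower semi-continuity holds because the entropy of a non-singular smooth flow in dimension $3$ is approximated by that of horseshoes; see \cite{LS} and \cite[Theorem 4]{Mei}.

Przytycki \cite{Prz} bounds the entropy of a smooth diffeomorphism by the growth rate of the integral of the norm of its derivative on the exterior algebra. A Reeb flow preserves $R_\alpha$, $\xi$ and $d\alpha$, so in our case
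\begin{equation}\label{eq:prz}
h(\alpha)\leq\limsup_{k\to\infty}\frac1{kp}\log\int_Y\|D\phi_\alpha^{kp}|_\xi\|\qquad\text{for every }p>0.
\end{equation}

\subsection{Links of Reeb orbits and the stability theorem}

We use the definitions of \cite[Section 3.1]{ADMP}. Let $\cL$ be a link of closed Reeb orbits of $\alpha_0$. Its components are regarded as simple orbits. The form $\alpha_0$ is \emph{hypertight in the complement of $\cL$} if every disk bounded by a closed orbit, covers of components of $\cL$ included, meets $\cL$ at an interior point. A free homotopy class in $Y\setminus\cL$ is \emph{proper} if every homotopy from one of its loops to a cover of a component of $\cL$ meets $\cL$ at an interior point.

Let $\Omega^T$ be the set of proper classes that contain exactly one closed orbit, this orbit being non-degenerate and of period less than $T$. Put
\[
\Gamma(\alpha_0,\cL)=\limsup_{T\to\infty}\frac{\log\#\Omega^T}{T}.
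\]

A $d\alpha_0$-compatible complex structure $j$ on $\xi$ extends to an $\R$-invariant almost complex structure $J$ on $\R\times Y$ with $J\partial_a=R_{\alpha_0}$, where $a$ is the $\R$-coordinate. If $\alpha_0$ is non-degenerate, then for $C^\infty$-generic $j$ all simple finite energy curves are transversely cut out, and $J$ is called \emph{regular}. Let $\mathfrak h(\alpha_0,\cL,J)$ be the infimum of $\int u^*d\alpha_0$ over the non-trivial finite energy $J$-holomorphic cylinders $u$ that have an end at a component of $\cL$. Let $\sys(\alpha_0)$ be the least period of a closed orbit.

\begin{thm}[{\cite[Theorem 3.7]{ADMP}}]\label{thm:ADMP}
Let $\alpha_0$ be non-degenerate and hypertight in the complement of $\cL$, with $\Gamma(\alpha_0,\cL)>0$. Let $J$ be regular, and let $P_{\max}$ be the largest period of a component of $\cL$. If $\delta>0$ satisfies
\[
(e^{2\delta}-1)P_{\max}<\min\{\sys(\alpha_0)/3,\ \mathfrak h(\alpha_0,\cL,J)\},
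\]
then $h(\alpha)\geq e^{-\delta}\,\Gamma(\alpha_0,\cL)$ for all $\alpha\in\cR(Y,\xi)$ with $d_{C^0}(\alpha,\alpha_0)<\delta$.
\end{thm}

The explicit constants are those of the proof in \cite{ADMP}. Our condition on $\delta$ implies Assumption~1 in Section~4.2.3 there, and the bound $e^{-\delta}\Gamma$ is the final estimate of Section~4.7. The statement there is for non-degenerate $\alpha$, and it extends to all $\alpha$ by the $C^\infty$-continuity of $h$.

\subsection{Birkhoff sections}

Let $\alpha_*\in\cV(Y,\xi)$, with non-degenerate binding $\cB$. Every $C^\infty$-close form $\alpha_0$ has a Birkhoff section whose binding $\cB(\alpha_0)$ is the continuation of $\cB$. This is the openness statement behind \cite[Corollary 1.2]{CDHR}. We need the following known consequence of the existence of a section; compare \cite[Section 3.2]{ADMP}.

\begin{lem}\label{lem:hyper}
If a link $\cL$ of closed orbits of $\alpha_0$ contains the binding of a Birkhoff section and at least one further orbit, then $\alpha_0$ is hypertight in the complement of $\cL$.
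\end{lem}

\begin{proof}
The manifold $Y\setminus\cL$ is the mapping torus of the return map on the punctured section. A closed orbit outside $\cL$ has positive degree over the circle, so it is not contractible in $Y\setminus\cL$. Each component of the fibre has at least two ends, so the peripheral tori are $\pi_1$-injective. Suppose that a cover of a component of $\cL$ bounded a disk with interior in $Y\setminus\cL$. A circle in the disk close to its boundary would be a peripheral loop of non-zero longitudinal degree that is contractible in $Y\setminus\cL$, a contradiction.
\end{proof}

\subsection{Chains of hyperbolic maps}\label{sec:chains}

Give $\R^2$ the maximum norm, and put $\Sq=[-1,1]^2$. A \emph{hyperbolic step} is an orientation preserving embedding $g:\Sq\to\R^2$ of the form
\[
g(x,y)=(\mu x,0)+E(x,y),\qquad \mu\geq100,\quad |E|\leq\tfrac1{100},\quad\|DE\|\leq\tfrac1{100}.
\]
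An \emph{orbit} of a chain of steps $g_0,\dots,g_{l-1}$ is a sequence $z_0,\dots,z_l\in\Sq$ with $z_{j+1}=g_j(z_j)$. A \emph{horizontal curve} is the graph of a $\frac1{10}$-Lipschitz function $[-1,1]\to[-1,1]$, and a \emph{horizontal strip} is the region between two disjoint horizontal curves. Vertical curves and strips are defined symmetrically. The first two facts below follow directly from the form of $g$. The third is the usual graph transform \cite[Chapter 6]{KH}.
\begin{enumerate}[(H1)]
\item If $(x,y),(x',y')\in\Sq$ and $|(x',y')-g(x,y)|\leq\frac1{100}$, then $|x|,|y'|\leq\frac1{50}$.
\item Two orbits of a chain satisfy $|z_j-z_j'|\leq2\cdot10^{-\min(j,l-j)}$.
\item The initial points of the orbits of a chain form a vertical strip $V$, and their final points form a horizontal strip. Each horizontal curve meets $V$ in an arc, which is mapped increasingly onto a horizontal curve. The inverse map acts in the same way on vertical curves. A forward infinite chain determines a vertical curve, and a backward infinite chain a horizontal curve. A periodic chain has exactly one periodic orbit, which is hyperbolic.
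\end{enumerate}

\section{The approximation result and the proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Isolated orbits and the approximation result}

\begin{defn}
A closed orbit $\gamma$ of $\alpha_0$ with period $P$ is \emph{$\eta$-isolated} if the following holds. Let $v_s:\R/P\Z\to Y$, $s\in[0,1]$, be a $C^1$-continuous path of loops with $v_0=\gamma$ and $|\dot v_s-R_{\alpha_0}(v_s)|\leq\eta$. If $v_1$ is a reparametrized closed orbit, then this orbit is $\gamma$, with the same period.
\end{defn}

The next theorem is proved in Section~\ref{sec:approx}.

\begin{thm}\label{thm:approx}
Let $\alpha_*\in\cR(Y,\xi)$ satisfy $h(\alpha_*)>0$. There are a $C^\infty$-neighbourhood $\cU$ of $\alpha_*$ and constants $K,n_0$ such that every $\alpha_0\in\cU$ has, for each $n\geq n_0$, a link $\cL_n$ of hyperbolic closed orbits with the following properties.
\begin{enumerate}[\rm(i)]
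\item It has more than $n$ components, all of period at most $Kn^2$.
\item Each component is $n^{-K}$-isolated.
\item Every link $\cL\supset\cL_n$ of closed orbits of $\alpha_0$ satisfies
\[
\Gamma(\alpha_0,\cL)\geq h(\alpha_0)-K\frac{\log n}{n}.
\]
\end{enumerate}
\end{thm}

\subsection{Cylinders of small energy}

\begin{lem}\label{lem:energy}
Every $\alpha_*$ has a $C^\infty$-neighbourhood and a constant $c>0$ with the following property. Each non-degenerate $\alpha_0$ in the neighbourhood has a regular $J$ such that $\mathfrak h(\alpha_0,\cL,J)\geq c\eta^4$ whenever $\eta\leq1$ and all components of $\cL$ are $\eta$-isolated.
\end{lem}

\begin{proof}
Choose regular structures $J$ with $j$ in a small neighbourhood of a fixed complex structure on $\xi$. The constants below are then independent of $\alpha_0$, and $\sys(\alpha_0)$ is bounded below. In this proof we use the metric $da^2+\alpha_0^2+d\alpha_0(\pi\cdot,j\pi\cdot)$, where $\pi$ is the projection to $\xi$ along $R=R_{\alpha_0}$.

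Let $u=(a,v)$ be a non-trivial cylinder with an end at a component $\gamma$ of period $P$, and put $E=\int v^*d\alpha_0>0$. We may assume $E<\sys(\alpha_0)$, so that $u$ has one positive and one negative end. Parametrize $u$ by $\R\times\R/P\Z$, with the positive end at $s=+\infty$. By non-degeneracy and \cite{HWZ}, $du$ is bounded, the loops $v(s,\cdot)$ converge in $C^1$ as $s\to\pm\infty$, and $\nabla a\to(1,0)$ at the end asymptotic to $\gamma$. Put $e=|\pi\partial_sv|=|\pi\partial_tv|$. The Cauchy--Riemann equation gives
\[
\partial_sa=\alpha_0(\partial_tv),\qquad\partial_ta=-\alpha_0(\partial_sv),\qquad\Delta a=e^2,\qquad\int e^2=E.
\]
Let $\mu=\sup e$ and $m=\sup|\partial_su|\geq1$.

The Green function $\mathcal G(z)=\frac1{2\pi}\log|\sinh(\pi z/P)|$ of the cylinder satisfies $|\nabla\mathcal G(z)|\leq C(|z|^{-1}+P^{-1})$, where $|z|$ is the distance to $0$. Splitting the integral at $|z|=\sqrt E/\mu$ gives $|\nabla\mathcal G*e^2|\leq C(\mu\sqrt E+E)$. The difference $\nabla a-\nabla\mathcal G*e^2$ is bounded and harmonic, hence constant. Comparing with the end at $\gamma$, we get
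\begin{equation}\label{eq:green}
|\nabla a-(1,0)|\leq C(\mu\sqrt E+E).
\end{equation}

Interior elliptic estimates on disks of radius $1/m$ in the universal cover give $|\nabla du|\leq Cm^2$. Hence $e\geq\mu/2$ on a disk of radius $\mu/(Cm^2)$. This disk is embedded if $C$ is large, because $\mu\leq m$ and $P\geq\sys(\alpha_0)$. Integrating $e^2$ over it yields $\mu\leq CE^{1/4}m$. By \eqref{eq:green},
\[
m\leq\sup|\nabla a|+\mu\leq1+CE+CE^{1/4}m .
\]
So $m\leq2$ if $E$ is below a fixed threshold, and then
\[
|\partial_tv-R(v)|\leq|\partial_sa-1|+\mu\leq CE^{1/4}.
\]
None of the constants depends on $P$. If $CE^{1/4}\leq\eta$, the definition of isolation applies to the loops $v(s,\cdot)$, $s\in[-\infty,\infty]$. Both ends are then $\gamma$, so $E=0$ by Stokes' theorem. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:binding}
Let $\gamma$ be a simple non-degenerate closed orbit of $\alpha_*$. There is $\eta>0$ such that the continuation of $\gamma$ is $\eta$-isolated for every form $C^\infty$-close to $\alpha_*$.
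\end{lem}

\begin{proof}
Take a small transverse disk centred on the continued orbit. On a disk of fixed radius $r$, its return map $\Pi$ satisfies $|z|\leq C|z-\Pi(z)|$. Given a path $v_s$ as in the definition, follow the transverse intersection point $z(s)$ of $v_s$ with the disk, starting from $z(0)=0$. While $|z(s)|\leq r$, Gr\"onwall's inequality gives $|z(s)-\Pi(z(s))|\leq C\eta$. For small $\eta$ this forces $|z(s)|\leq r/2$, so $z(s)$ stays in the disk for all $s$. If $v_1$ is a reparametrized orbit, it closes up at its first return and $\Pi(z(1))=z(1)$. Hence $z(1)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose an open neighbourhood $\cU$ of $\alpha_*$ on which $h$ is bounded above and bounded away from $0$, the binding $\cB(\alpha_0)$ is defined, and Theorem~\ref{thm:approx} and Lemmas~\ref{lem:energy} and~\ref{lem:binding} apply.

Let $\alpha_0\in\cU$ be non-degenerate, let $n$ be large, and put $\cL=\cL_n\cup\cB(\alpha_0)$. By Theorem~\ref{thm:approx}(i) and Lemma~\ref{lem:hyper}, $\alpha_0$ is hypertight in the complement of $\cL$. All components of $\cL$ have period at most $Kn^2$ and are $n^{-K}$-isolated. Lemma~\ref{lem:energy} gives a regular $J$ with $\mathfrak h(\alpha_0,\cL,J)\geq cn^{-4K}$.

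Hence there is $n_1$, independent of $\alpha_0$, such that Theorem~\ref{thm:ADMP} applies with $\delta_n=n^{-4K-3}$ for all $n\geq n_1$. If $d_{C^0}(\alpha,\alpha_0)<\delta_n$, then
\[
h(\alpha)\geq e^{-\delta_n}\Big(h(\alpha_0)-K\frac{\log n}{n}\Big)\geq h(\alpha_0)-Cn^{-1/2}.
\]
If $0<d_{C^0}(\alpha,\alpha_0)<\delta_{n_1}$, we take the largest admissible $n$ and obtain \eqref{eq:main} with $\theta=1/(8K+6)$. For larger distances \eqref{eq:main} holds after increasing $C$, since $h(\alpha)\geq0$. Finally, non-degenerate forms are dense in $\cU$ and $h$ is $C^\infty$-continuous, so \eqref{eq:main} holds for all $\alpha_0\in\cU$. \qed

\section{Proof of the approximation result (Theorem~\ref{thm:approx})}\label{sec:approx}

Put $h_0=h(\alpha_*)/2$. Choose a neighbourhood $\cU_0$ of $\alpha_*$ and $\lambda>0$ such that $h(\alpha_0)\geq h_0$ and $\|D\phi^t_{\alpha_0}\|\leq e^{\lambda|t|}$ for all $\alpha_0\in\cU_0$. Fix an integer $r\geq\max(2,8\lambda/h_0)$, and shrink $\cU_0$ to lie in a small $C^{r+3}$-ball around $\alpha_*$. We write $\phi$ and $R$ for the flow and the Reeb field of $\alpha_0\in\cU_0$. Constants denoted by $C$ may change from line to line, but never depend on $\alpha_0$ or on $n$.

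\subsection{Subdivision of Legendrian curves}

An immersed Legendrian curve $\sigma:[0,1]\to Y$ is \emph{tame} if
\[
\max|\sigma^{(i)}|\leq\tfrac1{10}\min|\sigma'|\qquad\text{for }2\leq i\leq r+1,
\]
with derivatives taken in the ambient Euclidean space. Its \emph{size} is $|\sigma|=\max|\sigma'|$, which is at most $1.1\min|\sigma'|$. For an interval $I\subset[0,1]$, let $\sigma_I$ be the restriction to $I$, affinely reparametrized by $[0,1]$. If $\sigma$ is tame, so is $\sigma_I$.

\begin{lem}\label{lem:yomdin}
There are $p\geq10$, $\varepsilon>0$ and $D\leq e^{h_0p/2}$ such that the following holds for $F=\phi^p$. If $\sigma$ is tame and $|\sigma|\leq\varepsilon$, then $[0,1]$ can be cut into at most $D$ intervals $I$, each of length at most $10^{-4}$, for which $(F\circ\sigma)_I$ is tame.
\end{lem}

\begin{proof}
For a given $p$, put $L=e^{\lambda p}$ and $v=(F\circ\sigma)'$. Then $|\sigma|/(2L)\leq|v|\leq L|\sigma|$. Extend $F$ to a neighbourhood of $Y$ by composing it with the nearest point projection. By the chain rule, $v^{(r)}$ is the sum of $DF\,\sigma^{(r+1)}$ and terms that are at least quadratic in the derivatives of $\sigma$. So $|v^{(r)}|\leq L|\sigma|$ if $\varepsilon$ is small in terms of $p$.

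Cut $[0,1]$ into $\lceil(200L^2)^{1/r}\rceil$ equal intervals, and rescale the variable on each of them to $[0,1]$. There $v$ differs from its Taylor polynomial $P$ of degree $r-1$ by at most $\frac1{100}\min|v|$, and the same bound holds for the first $r$ derivatives of $v-P$.

If $|P|$ is not constant, cut again at the points where $|P|$ is a power of $2$. The polynomial $|P|^2$ has degree less than $2r$, and $\max|P|\leq8L^2\min|P|$. So this produces at most $C_r\log(8L)$ intervals, on each of which $\max|P|\leq2\min|P|$. Here $C_r$ depends only on $r$. After rescaling such an interval, Markov's inequality for polynomials gives $|v^{(i)}|\leq C_r\min|v|$ for $1\leq i\leq r$. A last subdivision into $\lceil\max(10C_r,10^4)\rceil$ equal parts gives tame curves.

The total number of intervals is at most $C_r'L^{2/r}\log(8L)$. Since $L^{2/r}\leq e^{h_0p/4}$, this is at most $e^{h_0p/2}$ for large $p$.
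\end{proof}

Fix $p$, $\varepsilon$, $D$ and $L=e^{\lambda p}$. Call a tame curve \emph{small} if its size is at most $\varepsilon$. For each small curve $\sigma$, fix a subdivision as in the lemma. If a piece $(F\circ\sigma)_I$ is small, we call it a \emph{short child} of $\sigma$. Otherwise we cut it into $\lceil|(F\circ\sigma)_I|/\varepsilon\rceil$ equal parts. These have speed between $\varepsilon/3$ and $\varepsilon$, and we call them \emph{long children}. A small curve has at most $D$ short children, and at most $D\lceil L\rceil$ children in all.

Iteration gives a tree with root $\sigma$. We identify a node of depth $k$ with the interval $I\subset[0,1]$ for which it is the curve $(F^k\circ\sigma)_I$. The subtree below a node is the tree of that curve. Let $N_k$ be the maximum, over all roots, of the number of nodes of depth $k$. Let $N_k'$ be the same maximum for long nodes, with $N_0'=1$. Sorting nodes by their last long ancestor gives
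\begin{equation}\label{eq:lastlong}
N_k\leq\sum_{j=0}^kN_j'D^{k-j}.
\end{equation}
Here and below a node counts among its own ancestors. The sequence $N_k$ is submultiplicative. So $H=H(\alpha_0)=\lim\frac1k\log N_k$ exists, is uniformly bounded, and satisfies $N_k\geq e^{Hk}$.

The length of $F^k\circ\sigma$ is at most $\varepsilon N_k$ for every small $\sigma$. Locally $\xi$ is spanned by two vector fields, and their sufficiently short integral curves are small. Fubini's theorem therefore gives $\int_Y\|DF^k|_\xi\|\leq CN_k$. With \eqref{eq:prz} we obtain
\begin{equation}\label{eq:H}
H\geq p\,h(\alpha_0),\qquad De^{-H}\leq q:=e^{-h_0p/2}<1 .
\end{equation}

Put $A_0=\lceil2\log_2L\rceil$, and define $\chi>0$ by $q^{1/2}=e^{-3\chi(2A_0+1)}$.

\medskip
\noindent\textbf{Standing assumption.} The form $\alpha_0$ ranges over a set $\cU\subset\cU_0$ on which, for some constant $C_0$,
\begin{equation}\label{eq:standing}
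N_k\leq C_0e^{(H+\chi)k}\qquad\text{for all }k\geq0.
\end{equation}
This holds for $\cU=\{\alpha_*\}$ by the definition of $H$. In Section~\ref{sec:conclusions} we show that it holds on a neighbourhood of $\alpha_*$.

\subsection{Deficient nodes and loops}

Given $M_0$, call a node of depth $b$ \emph{deficient} if its line of ancestors contains disjoint blocks of consecutive short nodes, each of length at least $M_0$, whose total length is at least $(b-1)/(2A_0+1)$.

\begin{lem}\label{lem:deficient}
If $M_0$ is large, every tree has at most $Ce^{(H-\chi)b}$ deficient nodes of depth $b$.
\end{lem}

\begin{proof}
Fix the lengths $m_1,\dots,m_\kappa$ of the blocks and the lengths $l_0,\dots,l_\kappa\geq0$ of the remaining stretches. By \eqref{eq:H} and \eqref{eq:standing}, the number of nodes with this pattern is at most
\[
\prod_iD^{m_i}\prod_iN_{l_i}\leq e^{Hb}\prod_iq^{m_i}\prod_iC_0e^{\chi l_i}.
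\]
Since $\prod_iq^{m_i/2}\leq e^{-3\chi(b-1)}$ and $\sum_il_i\leq b$, this is at most
\[
e^{3\chi}e^{(H-\chi)b}\prod_iq^{m_i/2}\prod_iC_0e^{-\chi l_i}.
\]
The sum of the last two products over all $\kappa\geq0$, $m_i\geq M_0$ and $l_i\geq0$ is finite as soon as $C_0q^{M_0/2}<(1-q^{1/2})(1-e^{-\chi})$.
\end{proof}

Fix such an $M_0$ and put $w_*=L^{-2M_0}/9$. Consider a node $I_l$ with ancestors $[0,1]=I_0\supset\dots\supset I_l$, and a point $t\in I_l$. Set
\[
v_j=(F^j\circ\sigma)'(t),\qquad e_j=\frac{v_j}{|v_j|},\qquad a_j=\frac{|v_{j+1}|}{|v_j|},\qquad c_j=\frac{|v_j|\,|I_j|}{\varepsilon}.
\]
The vector $e_j$ lies in the unit circle bundle $S\xi$ of $\xi$. We have $c_j\leq1$ for all $j$, and $c_j\geq1/3$ if $I_j$ is long. Moreover
\begin{equation}\label{eq:expansion}
\frac{a_jc_j}{c_{j+1}}=\frac{|I_j|}{|I_{j+1}|}\geq10^4,\qquad\text{so that}\quad c_{j+1}\leq Lc_j .
\end{equation}
The quantities $e_j,a_j,c_j$ do not change when we pass to a subtree.

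Partition $S\xi\times[\sqrt{w_*},1]$ into finitely many sets, called \emph{types}. Their diameter will be fixed in Lemma~\ref{lem:horseshoe}.

\begin{defn}
A node $I_l$ is a \emph{loop} of type $\mathsf t$ if, for some $t\in I_l$, both $(e_0,c_0)$ and $(e_l,c_l)$ lie in $\mathsf t$ and
\begin{equation}\label{eq:tempered}
c_j^2\geq w_*2^{-\min(j,l-j)}\qquad\text{for }0\leq j\leq l.
\end{equation}
It is \emph{$\eta$-thick} if $t$ can be chosen so that also $c_j\geq\eta$ for all $j$.
\end{defn}

\subsection{From loops to horseshoes}

For $e\in S\xi$ based at $x$, let $e^\perp\in\xi_x$ be orthogonal to $e$ with $d\alpha_0(e,e^\perp)=1$. Put $\Psi_e(y_1,y_2)=\exp_x(y_1e+y_2e^\perp)$. There are $r_0>0$ and $t_0\in(0,\frac14)$ such that $(t,y)\mapsto\phi^t\Psi_e(y)$ is an embedding on $\{|t|\leq4t_0,\ |y|\leq r_0\}$, with uniform bounds. We call $\Psi_e(\{|y|\leq r_0\})$ the \emph{disk} of $e$. A \emph{box} with sides $u\geq s$ is a map $\Phi(x,y)=\Psi_e(ux,sy)$ on $\Sq$. All boxes below, and their images under one step of holonomy, are much smaller than the disks.

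A \emph{horseshoe of length $l$} with alphabet $W$ consists of a box $\Phi$ with image $Q$ and, for each $w\in W$, a chain of boxes $\Phi=\Phi^w_0,\dots,\Phi^w_l=\Phi$. We require the following.
\begin{itemize}
\item The holonomy of the flow from each box to the disk of the next one has flight time within $t_0$ of $p$, and is a hyperbolic step in box coordinates.
\item On the vertical strip $V_w\subset Q$ of the chain, the total flight time is within $t_0$ of $lp$.
\item The strips $V_w$ are pairwise disjoint.
\end{itemize}
The holonomies define a map $g:\bigcup_wV_w\to Q$. It is injective, because flight times differ by at most $2t_0$. It need not be a first return map. Flow lines that stay sufficiently close have the same itinerary, so
\begin{equation}\label{eq:letters}
\log\#W\leq h(\alpha_0)(lp+1).
\end{equation}

\begin{lem}\label{lem:horseshoe}
The types can be chosen so that the following holds. If a tree has $X$ loops of one type and of depth $l\geq1$, then there is a horseshoe of length $l$ with at least $X/2$ letters. If the loops are $\eta$-thick, all its boxes have sides at least $\eta^6/C$.
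\end{lem}

\begin{proof}
\emph{Step 1: Boxes along a loop.}
Given a loop and its point $t$, put
\[
w_j=\min\Big\{w_*,\ \min_{0\leq i\leq l}2^{|i-j|}c_i^2\Big\}.
\]
Then $w_j\leq c_j^2$ and $\frac12\leq w_{j+1}/w_j\leq2$. By \eqref{eq:tempered}, $w_0=w_l=w_*$. For a small constant $\varrho$, take the box at $e_j$ with sides
\[
u_j=\varrho^2w_j^2c_j,\qquad s_j=\varrho^3w_j^3/c_j\leq\varrho u_j .
\]
If the loop is $\eta$-thick, then $s_j\geq\varrho^3w_*^3\eta^6$.

The flow preserves $\xi$ and $d\alpha_0$. So in the coordinates $\Psi_{e_j}$ and $\Psi_{e_{j+1}}$ the holonomy fixes $0$, and its derivative there is
$\left(\begin{smallmatrix}a_j&b_j\\0&1/a_j\end{smallmatrix}\right)$ with $|b_j|\leq C$. Its second derivatives are uniformly bounded. In box coordinates the diagonal entries become, by \eqref{eq:expansion},
\[
\mu_j=\frac{a_ju_j}{u_{j+1}}\geq\frac{10^4}4,\qquad\frac{s_j}{a_js_{j+1}}\leq\frac8{10^4}.
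\]
The off-diagonal entry becomes $b_js_j/u_{j+1}$. Its absolute value is at most $C\varrho$, because $c_jc_{j+1}\geq\sqrt{w_jw_{j+1}}$. The second derivatives are at most $Cu_j^2/s_{j+1}\leq C\varrho$. For small $\varrho$, each holonomy is thus a hyperbolic step, with an error term of $C^1$-size at most $1/200$ even on $[-2,2]^2$. By (H2), the total flight time of any orbit of the chain is within $C\varrho^2$ of $lp$.

\emph{Step 2: A common first and last box.}
The first and last boxes are given by one continuous function of $(e,c)\in S\xi\times[\sqrt{w_*},1]$. The factors $\mu_0$ and $\mu_{l-1}$ are bounded, by \eqref{eq:tempered}. Choose a point in the given type, and replace both boxes by the box $\Phi$ of this point, with image $Q$. If the types are small enough in terms of $\varrho$, the holonomies are still hyperbolic steps and the total flight time is within $t_0$ of $lp$. Also, the flow line through $\sigma(t)$ still crosses all the boxes. Each loop now gives a vertical strip in $Q$.

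\emph{Step 3: Two strips are equal or disjoint.}
Let $Q_0$ be the set of $y\in Q$ such that $\phi^\tau(y)\in Q$ for some $\tau$ with $|\tau-lp|\leq2t_0$. Such a $\tau$ is unique. Each strip is a compact connected subset of $Q_0$. By (H1), the orbit of a point of the strip crosses the intermediate boxes in their interiors. A nearby point of $Q_0$ therefore follows the same chain and lies in the same strip. So the strips are connected components of $Q_0$.

\emph{Step 4: At most two loops give the same strip.}
Suppose that three loops $I,I',I''$, in this order in $[0,1]$, give the strip $V$. Let $t\in I$ and $t''\in I''$ be their points. The curve $\sigma$ is tame and has size at least $\varepsilon\sqrt{w_*}$. So the length of $\sigma|_{[t,t'']}$ and the variation of its direction are at most $C$ times the diameter of the type. If the types are small, this arc projects along the flow to part of a horizontal curve of $Q$. The endpoints of the projection lie in $V$, so the whole projection lies in $V$, by (H3).

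It follows that $F^l\circ\sigma|_{[t,t'']}$ lies in $\phi^{[-2t_0,2t_0]}(Q)$ and projects injectively to part of a horizontal curve. The arc is Legendrian, hence uniformly transverse to the flow, so its length is at most $C\varrho^2$. On the other hand it contains $F^l\circ\sigma|_{I'}$, whose length is at least $\varepsilon\sqrt{w_*}/2$. This is impossible for small $\varrho$. We fix $\varrho$ first and the types afterwards, and keep one chain for each strip.
\end{proof}

Let $d$ be the number of types. By \eqref{eq:letters} and \eqref{eq:H},
\begin{equation}\label{eq:loops}
\text{every tree has at most }Ce^{Hl}\text{ loops of depth }l.
\end{equation}

\subsection{Horseshoes with boxes of polynomial size}

\begin{prop}\label{prop:horseshoe}
For all large $n$ there is a horseshoe of length $l\in[n/C,n]$ with at least $n^{-C}e^{Hl}$ letters, all of whose boxes have sides at least $n^{-C}$.
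\end{prop}

\begin{proof}
\emph{Step 1: Decomposing a line of ancestors.}
Let $I_k$ be a long node, and compute $e_j,c_j$ at its midpoint. A \emph{run} is a maximal block of consecutive indices in $[1,k]$ whose nodes are short. Every run is followed by a long node, so by \eqref{eq:expansion}
\begin{equation}\label{eq:run}
c_i\geq L^{-m}/3\qquad\text{if $i$ lies in a run of length $m$.}
\end{equation}
The \emph{shadow} of a run of length $m\geq M_0$ is the set of integers at distance at most $A_0m$ from it. Call $j\in[1,k]$ \emph{clean} if it lies in no shadow. By \eqref{eq:run} and the inequality $2^{A_0}\geq L^2$, a clean index $j$ satisfies
\[
2^{|i-j|}c_i^2\geq w_*\qquad\text{for all }i\in[1,k].
\]
Thus every clean index has a type. If $j\leq j'$ are clean and of the same type, then $I_{j'}$ is a loop in the tree of $I_j$.

Let $j_1$ be the first clean index and $j_1'$ the last clean index of the same type. Let $j_2$ be the first clean index after $j_1'$, and continue in this way. This cuts $[0,k]$ into at most $d$ loops $[j_i,j_i']$ and at most $d+1$ other pieces.

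Consider one of the other pieces, of length $b$. Each of its endpoints is clean or is an endpoint of $[0,k]$, and none of its interior indices is clean. So its interior is covered by shadows of runs that lie inside it. A run of length $m$ has a shadow of $(2A_0+1)m$ indices. Hence the last node of the piece is deficient in the tree of its first node.

\emph{Step 2: A polynomial upper bound.}
There are at most $C(k+1)^{2d}$ ways to cut $[0,k]$ as above. For each of them, we multiply the bounds of Lemma~\ref{lem:deficient} and \eqref{eq:loops} over the pieces. This gives $N_k'\leq C(k+1)^{2d}e^{Hk}$. By \eqref{eq:lastlong} and \eqref{eq:H},
\begin{equation}\label{eq:poly}
e^{Hk}\leq N_k\leq C(k+1)^{2d}e^{Hk}.
\end{equation}

\emph{Step 3: Removing long runs.}
Take a tree with at least $e^{Hn}$ nodes of depth $n$. By \eqref{eq:poly}, the number of those with $M$ consecutive short ancestors is at most
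\[
\sum_{j=0}^{n-M}N_jD^MN_{n-j-M}\leq Cn^{4d+1}q^Me^{Hn}.
\]
For $M=\lceil C_1\log n\rceil$ with a large constant $C_1$, this is at most $e^{Hn}/2$. Each remaining node has its last long ancestor at a depth $k\in(n-M,n]$. One long node of depth $k$ accounts in this way for at most $D^{n-k}\leq e^{H(n-k)}$ nodes. So for some such $k$ there are at least $e^{Hk}/(2M)$ long nodes of depth $k$ all of whose runs are shorter than $M$. By \eqref{eq:run}, the loops in their decompositions are $\eta$-thick, with $\eta=L^{-M}/3\geq n^{-C}$.

\emph{Step 4: Many thick loops.}
Each decomposition has a piece of length at least $k/(2d+1)$. By Lemma~\ref{lem:deficient}, the nodes for which such a piece is not one of the loops number at most $Ck^{2d}e^{Hk-\chi k/(2d+1)}$. For large $n$ this is less than $e^{Hk}/(4M)$.

Let $X_l$ be the maximum, over all trees and types, of the number of $\eta$-thick loops of depth $l$. Counting the other nodes as in Step~2 gives
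\[
\frac{e^{Hk}}{4M}\leq Ck^{2d}e^{Hk}\max_{k/(2d+1)\leq l\leq k}X_le^{-Hl}.
\]
So $X_l\geq n^{-C}e^{Hl}$ for some $l$ in this range, and Lemma~\ref{lem:horseshoe} applies.
\end{proof}

Fix this horseshoe and put $T=lp$. Periodic words in $W$ correspond to periodic points of $g$, and hence to closed Reeb orbits. By (H1), these orbits cross each box of their chain within $1/50$ of its centre, in box coordinates.

\begin{lem}\label{lem:isolated}
There is $\eta_1\geq n^{-C}$ with the following properties.
\begin{enumerate}[\rm(a)]
\item Two periodic points of $g$ whose flow lines stay $\eta_1$-close during $[0,T+1]$ lie in the same strip $V_w$.
\item The closed orbit of any periodic word is $\eta_1$-isolated.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta_1$ be a small constant times the smallest side of a box. In (a), the second flow line crosses all the boxes of the first letter of the first point, so it starts in the same strip.

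For (b), let $v_s$ be a path of loops as in the definition of isolation. The loop $v_0$ crosses a cyclic chain of boxes, with steps $g_j$. Crossings are transverse, so the crossing points $z_j(s)$ can be followed continuously as long as they stay in $\Sq$.

By Gr\"onwall's inequality, after crossing the $j$th box the loop $v_s$ stays $C\eta_1$-close to a flow line for time $p+1$. It therefore crosses the next disk exactly once with flight time within $2t_0$ of $p$, and this flight time is within $3t_0/2$ of $p$. By continuity in $s$, this crossing is $z_{j+1}(s)$. The choice of $\eta_1$ gives
\[
|z_{j+1}(s)-g_j(z_j(s))|\leq\tfrac1{100}.
\]
By (H1), all $z_j(s)$ lie in $[-\frac1{50},\frac1{50}]^2$. So they never reach $\partial\Sq$ and are defined for all $s$. If $v_1$ is a reparametrized orbit, then $z_{j+1}(1)=g_j(z_j(1))$ for all $j$. By (H3) this is the original orbit.
\end{proof}

\subsection{Passing to a first return map}

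We use the following consequence of (H2).

\smallskip
\noindent$(\ast)$ Suppose that two points of $Q$ have the same itinerary under $g$ at the indices $i_1,\dots,i_2$, where $i_1<0<i_2$. Then their flow lines are $C10^{-l}$-close at equal times while they run through the letters with indices $i_1+1,\dots,i_2-1$.
\smallskip

\noindent Indeed, over this range the distances between corresponding crossing points add up to at most $C10^{-l}$, and so do the differences of the flight times.

For $\omega\in W^n$, extended periodically, put
\begin{align*}
Q_\omega&=\{y\in Q: g^i(y)\in V_{\omega_i}\text{ for }-15\leq i<15\},\\
C_\omega&=\{y\in Q: g^i(y)\in V_{\omega_i}\text{ for }-15\leq i<n+15\}.
\end{align*}
Both $C_\omega$ and $g^n(C_\omega)$ lie in $Q_\omega$. Call $\omega$ \emph{bad} if, for some $y\in C_\omega$, the flow line from $y$ to $g^n(y)$ meets $Q_\omega$ at an intermediate time.

\begin{lem}\label{lem:marker}
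For large $n$, at most half of the words in $W^n$ are bad.
\end{lem}

\begin{proof}
Let $\omega$ be bad. Let $\gamma$ be its closed orbit, started at its periodic point, and let $0=\tau_0<\dots<\tau_n=P$ be the times at which the letters begin. Two visits to $Q$ are at least $4t_0$ apart. Apply $(\ast)$ to $y$ and to the intermediate point. This gives a number $t$ with $t_0\leq|t|\leq P/2$ such that
\[
\mathrm{dist}(\gamma(t+u),\gamma(u))\leq C10^{-l}\qquad\text{for }|u|\leq13T .
\]
If $|t|<5T$, we replace $t$ by its first multiple of absolute value at least $5T$, and apply this estimate at most $Cn$ times. In either case we find $t'\in[5T,P-5T]$ with
\begin{equation}\label{eq:repeat}
\mathrm{dist}(\gamma(t'+u),\gamma(u))\leq Cn10^{-l}\qquad\text{for }0\leq u\leq T+1 .
\end{equation}
Write $t'=\tau_i+u_0$ with $4\leq i\leq n-5$ and $0\leq u_0\leq T+1$.

Now fix $\omega_1,\dots,\omega_{n-1}$. Consider two bad choices of $\omega_0$ that have the same $i$, and whose values of $u_0$ differ by at most $\eta_1/C$. The letters $\omega_{i-1},\dots,\omega_{i+3}$ agree. By $(\ast)$ and \eqref{eq:repeat}, the two closed orbits are $\eta_1$-close during $[0,T+1]$. By Lemma~\ref{lem:isolated}(a), the two choices are equal. So at most $Cn^2/\eta_1\leq n^{C}$ choices of $\omega_0$ are bad, whereas $\#W$ is exponentially large in $n$.
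\end{proof}

The set $Q_\omega$ depends on only $30$ letters of $\omega$. Hence there is a set $\mathcal A$ of at least $\frac12(\#W)^{n-30}$ words that are not bad and share the same set $Q'=Q_\omega$. We regard $\mathcal A$ as a new alphabet. On the disjoint union of the sets $C_\omega$, $\omega\in\mathcal A$, the map $G=g^n$ is the \emph{first} return map to $Q'$. Its return time is at most $n(T+1)$.

\subsection{Construction of the link}

Order $\mathcal A$ in two ways: by $<_x$, the position of $C_\omega$ from left to right, and by $<_y$, the position of $G(C_\omega)$ from bottom to top. A \emph{future} is a right infinite word in $\mathcal A$, and a \emph{past} is a left infinite word. By (H3), futures give vertical curves, ordered lexicographically by $<_x$. Pasts give horizontal curves, ordered lexicographically by $<_y$, starting from the last letter.

Two futures and two pasts bound a rectangle in $Q'$. If both futures begin with $\omega$, this rectangle lies in $C_\omega$. Its image under $G$ is then the rectangle obtained by moving $\omega$ from the futures to the pasts.

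Choose eight distinct \emph{outer} letters, first four that are extreme for $<_x$ and then four of the rest that are extreme for $<_y$. Label them so that every remaining letter $\omega$ satisfies
\[
a_1<_xa_1'<_x\omega<_xb_1'<_xb_1,\qquad a_2<_ya_2'<_y\omega<_yb_2'<_yb_2 .
\]
The remaining letters are called \emph{inner}, and form a set $\mathcal I$. To each word $u$ of one or two inner letters we attach two words $A$ and $B$:
\[
(A,B)=\begin{cases}(u\,a_1a_2,\ u\,b_1b_2)&\text{if }u=\omega,\\ (u\,a_1'a_2',\ u\,b_1'b_2')&\text{if }u=\omega\omega'.\end{cases}
\]
Let $\cL_n$ be the union, over all $u$, of the closed orbits $\gamma_A$, $\gamma_B$ and $\gamma_{AB}$ of the periodic words $A$, $B$ and $AB$. None of these words is a proper power, and $G$ is a first return map, so the orbits are simple.

Given $u$, label by $0,1,2,3$ the futures and the pasts
\[
A^\infty<(AB)^\infty<(BA)^\infty<B^\infty,\qquad{}^\infty\!A<{}^\infty(BA)<{}^\infty(AB)<{}^\infty\!B .
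\]
Let $\mathsf R_u\subset Q'$ be the rectangle $[0,3]\times[1,2]$, with futures in the first coordinate. The choice of the outer letters has two consequences.
\begin{enumerate}[(R1)]
\item A periodic point of $G$ with only inner letters lies in $\mathsf R_u$ if and only if its future begins with $u$.
\item The rectangles $\mathsf R_{\omega\omega'}$ are pairwise disjoint. They satisfy $\mathsf R_{\omega\omega'}\subset\mathsf R_\omega\subset C_\omega$ and $G(\mathsf R_{\omega\omega'})\subset\mathsf R_{\omega'}$.
\end{enumerate}
For a closed orbit $\gamma$ in $Y\setminus\cL_n$, let $n_u(\gamma)$ be the number of its passages through $\mathsf R_u$ during one period. The next lemma is a version of Fried's construction \cite{Fri}; compare \cite{Mei}.

\begin{lem}\label{lem:fried}
There are singular $2$-chains $S_u$ with boundary in $\cL_n$ such that every closed orbit in $Y\setminus\cL_n$ meets $S_u$ only in the interior of $\mathsf R_u$, positively and transversely. The chains $S_\omega$, $\omega\in\mathcal I$, have pairwise disjoint supports.
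\end{lem}

\begin{proof}
The periodic points of $A$, $AB$, $BA$ and $B$ are $(0,0)$, $(1,2)$, $(2,1)$ and $(3,3)$. Consider the following paths along the eight labelled curves:
\[
\mathsf a:(0,0)\to(0,2)\to(1,2),\qquad\mathsf b:(3,3)\to(3,1)\to(2,1).
\]
All points of $\mathsf a$ follow the word $A$, and all points of $\mathsf b$ follow $B$. Flowing through these words carries the paths to
\[
\mathsf a':(0,0)\to(0,1)\to(2,1),\qquad\mathsf b':(3,3)\to(3,2)\to(1,2).
\]
The two bands swept out in this way have total boundary
\[
\gamma_{AB}-\gamma_A-\gamma_B+(\mathsf a-\mathsf a'+\mathsf b-\mathsf b').
\]
The term in parentheses is $\pm\partial\mathsf R_u$. Orient $\mathsf R_u$ by $d\alpha_0$, and let $S_u$ be the sum of $\mathsf R_u$ and the two bands, oriented so that this term cancels. The bands and $\partial\mathsf R_u$ lie in the stable and unstable manifolds of $\gamma_A$, $\gamma_B$ and $\gamma_{AB}$. Hence they meet no other closed orbit.

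Since $G$ is a first return map, the half-open flow segments from $y$ to $G(y)$ are disjoint for distinct $y$. Each point of $S_\omega$ lies on such a segment. For its initial point $y$, the first inner letter found among $y$, $G^{-1}(y)$, $G^{-2}(y)$ is $\omega$. So a point of $S_\omega$ determines $\omega$.
\end{proof}

\begin{prop}\label{prop:growth}
Every link $\cL\supset\cL_n$ of closed orbits satisfies
\[
\Gamma(\alpha_0,\cL)\geq\frac{\log\#\mathcal I}{n(T+1)} .
\]
\end{prop}

\begin{proof}
Choose disjoint neighbourhoods $O_\omega$ of the supports of the chains $S_\omega$. By Poincar\'e duality there are maps $Y\setminus\cL_n\to S^1$, constant outside $O_\omega$, whose winding number along a loop, or along a path with ends outside $O_\omega$, is its intersection number with $S_\omega$. Together they define a map to a wedge of circles. This gives a homomorphism $\Theta$ from $\pi_1(Y\setminus\cL_n)$ to the free group on $\mathcal I$.

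Let $\rho$ be a cyclic word in $\mathcal I$, with closed orbit $\gamma_\rho$. By (R1) and Lemma~\ref{lem:fried}, $\Theta$ sends the class of $\gamma_\rho$ to the conjugacy class of $\rho$. So different cyclic words give different free homotopy classes.

Suppose that a closed orbit $\gamma$ is homotopic to $\gamma_\rho$ in $Y\setminus\cL_n$. Intersecting with $S_u$ gives $n_u(\gamma)=n_u(\gamma_\rho)$ for all $u$. In particular $\gamma$ meets some $\mathsf R_\omega$, and by (R1)
\[
n_\omega(\gamma)=\sum_{\omega'\in\mathcal I}n_{\omega\omega'}(\gamma)\qquad\text{for all }\omega\in\mathcal I .
\]
By (R2), every passage of $\gamma$ through $\mathsf R_\omega$ lies in some $\mathsf R_{\omega\omega'}$, and the next return to $Q'$ lies in $\mathsf R_{\omega'}$. Thus $\gamma$ is the orbit of a cyclic word in $\mathcal I$. Applying $\Theta$ shows that this word is $\rho$. So the hyperbolic orbit $\gamma_\rho$ is the only closed orbit in its class. The same then holds in $Y\setminus\cL$, unless $\gamma_\rho$ lies in $\cL$.

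Now restrict to words $\rho$ that are not proper powers. Only finitely many of them have $\gamma_\rho\subset\cL$. If the class of another $\gamma_\rho$ is not proper, it is represented in a punctured tubular neighbourhood of a component of $\cL$. The fundamental group of this neighbourhood is abelian, so its image in the free group is cyclic. This image therefore contains conjugates of at most one of our words. Hence all but finitely many of the classes are proper.

For large $k$ there are at least $(\#\mathcal I)^k/(2k)$ cyclic words of length $k$ that are not proper powers. Their periods are at most $kn(T+1)$, which proves the bound.
\end{proof}

\subsection{Conclusions}\label{sec:conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
First let $\cU$ be any set that satisfies the standing assumption. The link $\cL_n$ has at least $\#\mathcal I>n$ components. Each has at most eight letters of $\mathcal A$, so its period is at most $8n(T+1)\leq Cn^2$. This proves (i), and (ii) is Lemma~\ref{lem:isolated}(b). For large $n$ we have $\#\mathcal I\geq(\#W)^{n-31}$. Propositions~\ref{prop:horseshoe} and~\ref{prop:growth} give
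\[
\Gamma(\alpha_0,\cL)\geq\Big(1-\frac{31}n\Big)\frac{Hl-C\log n}{lp+1}\geq\frac Hp-C\frac{\log n}n,
\]
and (iii) follows from \eqref{eq:H}.

It remains to verify \eqref{eq:standing} on a neighbourhood of $\alpha_*$. Put $H_*=H(\alpha_*)$. Proposition~\ref{prop:horseshoe} applies to $\cU=\{\alpha_*\}$. With \eqref{eq:letters} and \eqref{eq:H} it shows that $H_*=p\,h(\alpha_*)$. Since $D\leq e^{H_*}$, we can fix $k_0\geq1$ with
\[
6\sum_{j=0}^{k_0}N_j(\alpha_*)D^{k_0-j}\leq e^{(H_*+\chi/2)k_0}.
\]
The set of small curves does not depend on the contact form. If $\alpha_0$ is close to $\alpha_*$ and $j\leq k_0$, the length of $\phi_{\alpha_0}^{jp}\circ\sigma$ is at most twice that of $\phi_{\alpha_*}^{jp}\circ\sigma$, hence at most $2\varepsilon N_j(\alpha_*)$. A long node has length at least $\varepsilon/3$, so $N_j'(\alpha_0)\leq6N_j(\alpha_*)$.

By \eqref{eq:lastlong}, $N_{k_0}(\alpha_0)\leq e^{(H_*+\chi/2)k_0}$. Submultiplicativity gives $N_k(\alpha_0)\leq C_0e^{(H_*+\chi/2)k}$ for all $k$, with $C_0=(D\lceil L\rceil)^{k_0}$. Finally, by the continuity of $h$,
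\[
H(\alpha_0)\geq p\,h(\alpha_0)\geq H_*-\chi/2
\]
for $\alpha_0$ near $\alpha_*$. This proves \eqref{eq:standing}.
\end{proof}

\section{Varying the contact structure}\label{sec:vary}

In this section $\alpha_0$ is fixed, with flow $\phi$, Reeb field $R$ and volume form $\vol=\alpha_0\wedge d\alpha_0$.

\subsection{Above the exponent $1/2$}

Entropy does not change when a contact form is pulled back by a diffeomorphism. So Theorem~\ref{thm:vary}(a), with $\theta'=\theta(\nu-1/2)$, follows from Theorem~\ref{thm:main} and the next lemma.

\begin{lem}
Let $\nu>1/2$ and $K\geq1$. If $\alpha\in\mathcal X(\nu,K)$ and $\delta=\|\alpha-\alpha_0\|_{C^0}$ is small, then some pullback of $\alpha$ lies in $\cR(Y,\xi)$, at $C^0$-distance at most $C\delta^{\nu-1/2}$ from $\alpha_0$.
\end{lem}

\begin{proof}
Recall the formula in Gray's theorem \cite[Section 2.2]{Gei}. For a smooth path $\beta_\ell$ of contact forms there is an isotopy with $\psi_\ell^*\beta_\ell=e^{f_\ell}\beta_0$, where
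\begin{equation}\label{eq:gray}
\partial_\ell f_\ell=\frac{\partial_\ell\beta_\ell\wedge d\beta_\ell}{\beta_\ell\wedge d\beta_\ell}\circ\psi_\ell .
\end{equation}
Since $|\alpha(R)-1|\leq C\delta$, it suffices to treat $\beta=\alpha/\alpha(R)$, which satisfies $\|\beta-\alpha_0\|_{C^0}\leq C\delta$.

Pull forms back to a tubular neighbourhood of $Y\subset\R^m$ by the nearest point projection. A subscript $\ell$ will denote convolution there with a standard mollifier $\varrho_\ell$ of scale $\ell$. The restrictions $\beta_\ell|_Y$ form a smooth path starting at $\beta$, and
\[
|d\beta_\ell|+|\partial_\ell\beta_\ell|\leq C\ell^{\nu-1}.
\]
For coefficients $f,g$ of $\beta$ we have
\[
\big((f\partial_ig)_\ell-f_\ell\,\partial_ig_\ell\big)(x)=\int\varphi\,\partial_ig,\qquad\varphi(y)=\varrho_\ell(x-y)\big(f(y)-f_\ell(x)\big).
\]
The function $\varphi$ is supported in a ball of radius $\ell$, and its H\"older seminorm satisfies $[\varphi]_\nu\leq C\ell^{-m}$. Since $2\nu>1$, Young's inequality \cite{You} bounds the integral over each line parallel to the $i$th axis by $C[\varphi]_\nu[g]_\nu\ell^{2\nu}$. Integrating over the other variables gives
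\[
|(\beta\wedge d\beta)_\ell-\beta_\ell\wedge d\beta_\ell|\leq C\ell^{2\nu-1}.
\]
On $Y$, the form $(\beta\wedge d\beta)_\ell$ is an average of pullbacks of $\beta\wedge d\beta$ by diffeomorphisms that are $C^1$-close to the identity. Hence $\beta_\ell\wedge d\beta_\ell\geq\vol/(4K)$ on $Y$ for all $\ell$ below a threshold independent of $\alpha$.

By \eqref{eq:gray}, $|\partial_\ell f_\ell|\leq C\ell^{2\nu-2}$. So $|f_\ell|\leq C\delta^{\nu-1/2}$ at $\ell=\sqrt\delta$. At this scale, $\|\beta_\ell-\alpha_0\|_{C^1}\leq C(\delta/\ell+\ell)\leq C\sqrt\delta$. The straight path from $\beta_\ell$ to $\alpha_0$ therefore consists of contact forms. By \eqref{eq:gray}, it changes the logarithm of the conformal factor by at most $C\sqrt\delta$.
\end{proof}

\subsection{Below the exponent $1/2$}

\begin{proof}[Proof of Theorem~\ref{thm:vary}(b)]
We construct a contactomorphism whose conformal factor has a nearly constant average, smaller than $1$, along short orbit segments. We then remove the oscillation by sliding points along the orbits.

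\emph{Step 1: A local model.}
On $\R^3$ use the coordinates $(w,z)=(x,y,z)$ and the form $\alpha_{\rm st}=dz+\frac12(x\,dy-y\,dx)$. Let $Z=\{|w|<1,\ |z|<1\}$ and $\Delta_r(w,z)=(rw,r^2z)$. Choose a contactomorphism $\varphi_0\neq\mathrm{id}$ that is compactly supported in $Z$ and commutes with rotations in $w$. Write $\varphi_0^*\alpha_{\rm st}=f_0\alpha_{\rm st}$.

We have $f_0\not\equiv1$, since otherwise $\varphi_0$ would commute with translations in $z$ and be the identity. Comparing volumes gives $\int(f_0^2-1)=0$, so
\[
\int_{\R^3}(f_0-1)=-\frac12\int_{\R^3}(f_0-1)^2<0 .
\]
The function $\mathsf F(w)=\int(f_0(w,z)-1)\,dz$ is invariant under rotations.

Fix a metric $d\alpha_0(\cdot,j\cdot)$ on $\xi$. For each $y\in Y$, choose a Darboux chart $\kappa_y$ with $\kappa_y(0)=y$ and $\kappa_y^*\alpha_0=\alpha_{\rm st}$, whose differential at $0$ is an isometry from the $w$-plane to $\xi_y$. These charts can be chosen with uniform size and uniform bounds on derivatives.

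\emph{Step 2: Placing copies of the model.}
Let $b$ be a large constant. For a large integer $k$, put
\[
r=2^{-k},\qquad\tau=bk^3r^2,\qquad S=k^4r^2 .
\]
Call $\kappa_y(\Delta_rZ)$ the \emph{cell} centred at $y$. Give $Y$ the metric $(k/r)^2|\pi\cdot|^2+\tau^{-2}\alpha_0^2$, where $\pi$ is the projection to $\xi$. In a chart $\kappa_y$, on the region $|w|\leq Cr$, $|z|\leq CS$, this metric is uniformly equivalent to the flat metric $(k/r)^2|dw|^2+\tau^{-2}dz^2$.

Choose a maximal $1$-separated set $\{y_i\}$. Partition $Y$ into measurable sets $Y_i$ that lie between the balls of radii $1/2$ and $1$ about $y_i$. Each $\vol(Y_i)$ is comparable to $bkr^4$. For each $i$ we place
\[
m_i=\big\lfloor\vol(Y_i)/(br^4)\big\rfloor
\]
cells with centres on the segment $\phi^{[0,\tau]}(y_i)$. Note that $m_i$ is comparable to $k$.

The cells can be chosen one after another so as to be pairwise disjoint. Indeed, a cell on the $i$th segment can only meet cells on $O(k^2)$ segments, hence $O(k^3)$ cells. Each of these excludes a set of times of measure $O(r^2)$. The implied constants do not depend on $b$, so for large $b$ the excluded times do not fill $[0,\tau]$.

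Let $\varphi$ be the contactomorphism of $Y$ that equals the rescaled model in each cell and the identity elsewhere. Write $\varphi^*\alpha_0=f\alpha_0$. For every fixed smooth vector field $X$ tangent to $\xi$,
\begin{equation}\label{eq:fbounds}
C^{-1}\leq f\leq C,\qquad|\nabla f|\leq Cr^{-2},\qquad|Xf|\leq Cr^{-1},\qquad|\nabla Xf|\leq Cr^{-3},
\end{equation}
where norms refer to the fixed background metric.

\emph{Step 3: The average of $f$.}
Put $\bar f(x)=S^{-1}\int_0^Sf(\phi^tx)\,dt$. In the chart $\kappa_x$, the orbit segment is $\{0\}\times[0,S]$. Only cells with centres $(w,z)$ satisfying $|w|\leq Cr$ can meet it. The sets $Y_i$ that lie within $C\tau$ of the levels $z=0$ and $z=S$ contribute $O(\tau/S)=o(1)$ to $\bar f$.

Every other such cell over the segment contributes $r^2(\mathsf F(w/r)+o(1))$ to $\int_0^S(f-1)\,dt$. This is because changes of Darboux chart commute with translation in $z$, and at this scale they act on $w$ as isometries up to an error $o(r)$. Each $Y_i$ has diameter $O(r/k)$ in $w$ and carries $(1+O(1/k))\vol(Y_i)/(br^4)$ cells. The sum over the cells is thus a Riemann sum. Uniformly in $x$, as $k\to\infty$,
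\[
\bar f(x)\longrightarrow1+\frac1b\int_{\R^2}\mathsf F=:\frac1c .
\]
This limit is positive by \eqref{eq:fbounds}, and less than $1$ by Step~1. So $c>1$.

\emph{Step 4: Sliding along the orbits.}
Define
\[
g(x)=-c\int_0^S\Big(1-\frac tS\Big)f(\phi^tx)\,dt,\qquad\Xi(x)=\phi^{g(x)}(x).
\]
Integration by parts gives $Rg=c(f-\bar f)$. So $u:=1+Rg$ equals $cf+o(1)$, and is bounded above and away from $0$. Put $\zeta=dg-(Rg)\alpha_0$. The flow preserves $\xi$, so \eqref{eq:fbounds} gives
\[
|\zeta|\leq CSr^{-1}=Ck^4r,\qquad|\nabla\zeta|\leq CSr^{-3}=Ck^4r^{-1}.
\]

We have $\Xi^*\alpha_0=\alpha_0+dg=u\alpha_0+\zeta$, and hence $\Xi^*\vol=u\,\vol$. Thus $\Xi$ is a local diffeomorphism homotopic to the identity, and therefore a diffeomorphism. Moreover $|D\Xi^{\pm1}|\leq C$ and $|D^2\Xi^{\pm1}|\leq Cr^{-2}$. With $\psi_k=\varphi\circ\Xi^{-1}$ we get
\[
\alpha_k=\psi_k^*(c\alpha_0)=\Big(\frac{cf}u\circ\Xi^{-1}\Big)\beta,\qquad\text{where}\quad\beta=(\Xi^{-1})^*(u\alpha_0)=\alpha_0-(\Xi^{-1})^*\zeta .
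\]
The map $\Xi$ preserves each orbit and $\zeta(R)=0$, so $\beta(R)=1$. Also
\[
\beta\wedge d\beta=(u\circ\Xi^{-1})\,\vol\geq C^{-1}\vol .
\]
Finally, $\|\beta-\alpha_0\|_{C^0}\leq Ck^4r$ and $\|\beta-\alpha_0\|_{C^1}\leq Ck^4r^{-1}$. By interpolation,
\[
\|\beta-\alpha_0\|_{C^\nu}\leq Ck^4r^{1-2\nu},
\]
which tends to $0$ for every $\nu<1/2$. So the forms $\alpha_k$, for large $k$, lie in a fixed set $\mathcal X(\nu,K)$. Since $cf/u\to1$ uniformly, they converge uniformly to $\alpha_0$.
\end{proof}

\end{document}
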